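\documentclass{moriond}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}

\begin{document}
\vspace*{4cm}
\title{A rank-one five-vector statistic for directed continuous-wave searches in binary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\maketitle\abstracts{
Continuous gravitational waves (CWs) from an accreting neutron star are spread over many frequency bins, both by errors in the assumed orbit and by wandering of the spin. The five-vector resampling search for Scorpius X-1 was limited to three orbits and a constant frequency. We show that the spread signal, arranged by orbital sideband, forms a rank-one matrix of five-vector amplitudes, and we detect it through the largest singular value. For stationary Gaussian data without gaps we prove explicit false-alarm and detection bounds. At false-alarm probability $\ee^{-L}$ and for large windows of bins, the detectable strain is lower by a factor $(2L)^{1/4}$ than for any quadratic statistic covering the same window, a class that includes cross-correlation, StackSlide and sideband statistics. No test does asymptotically better on rank-one signals. For Scorpius X-1 the proved factor is 1.66--1.78, and 370 resampling passes cover the allowed region of all five Keplerian parameters from 10 to 1000 Hz, with a spin line up to 2 $\mu$Hz wide. The bounds also yield 95\% upper limits without injections. We analyze no data, so we report a gain in method and no new measured limit.}

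\section{Introduction}

A rotating neutron star (NS) that is not symmetric about its spin axis emits a weak, nearly periodic CW, which can be detected only by combining months of data. If the NS accretes from a companion, the emission may balance the spin-up torque, and the strain $h_0$ then grows with the X-ray flux~\cite{Bildsten}. This singles out Scorpius X-1. Its spin frequency is unknown and is expected to wander, and its orbit is known too poorly to predict the signal phase~\cite{Killestein}.

Amicucci et al.~\cite{Amicucci} searched third-run (O3) LIGO data from 10 to 1000 Hz with the five-vector resampling technique~\cite{Astone,Singhal}. Their best 95\% limit, $h_0\approx5.64\times10^{-26}$ at 229.5 Hz, applies near three chosen orbits. The strongest limits over the range of circular orbits come from cross-correlation~\cite{Whelan15,Whelan23,O4a}. With fourth-run data they approach $5\times10^{-26}$ in the band 25--200 Hz~\cite{O4a}. That search begins to lose signal at eccentricities of order $10^{-4}$, whereas spectroscopy gives only $e\le0.0132$, although tides probably make $e$ much smaller~\cite{Killestein}.

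The usual way to tolerate an imperfect phase model is to collect the dispersed signal with a statistic that is quadratic in the data. Cross-correlation, StackSlide~\cite{LeaciPrix} and the sideband search~\cite{MessengerWoan} all do so for each template. Our starting point is the version of Sammut et al.~\cite{Sammut}, which demodulates with an approximate orbit and sums the power in the remaining sidebands. Such a sum ignores the fact that \textit{every sideband has the same complex line shape}, whatever the orbit and the spin history. We show that using this fact beats every quadratic statistic at equal tolerance.

Rank-one spectra of periodically modulated signals have been used in communications~\cite{Riba}, as have largest-eigenvalue detectors~\cite{Bianchi}. The asymptotic threshold for a rank-one matrix in noise is also known~\cite{BBP,BGN,ElAlaoui}. Our contributions are the reduction of the binary CW search to that problem, bounds that are usable at the sizes and false-alarm rates of a real search, and the comparison with all quadratic statistics.

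\section{The signal and search setup}

We assume stationary Gaussian noise without gaps, independent between detectors and of known spectrum. A \textit{pass} consists of resampling the data with one trial orbit of period $P$, followed by one Fourier transform per detector. Let $t\in[-T/2,T/2]$ be the resampled time, with its origin at the nominal ascending node, and let $\|\cdot\|$ be the root mean square over $t$. The whitened Fourier coefficients $x_\nu$, at frequencies $\nu/T$, are vectors with one entry per detector. Their noise parts are independent standard complex Gaussians, with $\E|g|^2=1$.

The signal after resampling is
\begin{equation}\label{eq:signal}
s(t)=A(t)\,b(t)\,v(t)\,\ee^{i\epsilon(t)} .
\end{equation}
Here $A$ is the amplitude response of the detectors. The phase factor $b$ describes the rotation of the NS, including its wandering. The phase factor $v$ contains the difference between the true and trial orbital delays, both taken with period $P$. It is $P$-periodic for any eccentricity. The phase $\epsilon$ is due to the error in the period. The signal power is $\Lambda=\|A\|^2=\rho^2/2\propto h_0^2$, where $\rho$ is the matched-filter signal-to-noise ratio.

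The period of Scorpius X-1 is $68023.919\pm0.017$ s~\cite{Killestein}, so 19 orbits equal 15 sidereal days to within 7 s. We choose $T=456P$, which is 360 sidereal days and fits in the span of O3. As in the five-vector formalism~\cite{Astone}, we model the response by five harmonics,
\begin{equation}\label{eq:five}
A(t)=\sum_{\ell=-2}^{2}c_\ell\,\ee^{2\pi i\,360\ell t/T},
\end{equation}
where $c=(c_\ell)$ lies in the known two-dimensional space spanned by the plus and cross templates. This model neglects phase errors below 0.1 rad in the harmonics, due mostly to the solar-system R{\o}mer delay. Let the columns of $U$ be an orthonormal basis of that space, and define
\begin{equation}
y_\nu=U^\dagger\,(x_{\nu+360\ell})_{\ell=-2,\dots,2}\in\mathbb C^2 .
\end{equation}
The coherent statistic at bin $\nu$ is $|y_\nu|^2$.

Orbital sidebands are 456 bins apart. A \textit{window} starting at $\nu_0$ consists of $Q\le72$ adjacent bins in each of $D\ge2Q$ consecutive sidebands. We arrange it as a $2Q\times D$ matrix, and our statistic is its squared largest singular value:
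\begin{equation}\label{eq:stat}
Y_{(p,q),j}=(y_{\nu_0+q+456j})_p\,,\qquad \cT=\op{Y}^2 ,
\end{equation}
with $p=1,2$, $0\le q<Q$ and $0\le j<D$.

Modulo 456, the five numbers $360\ell$ are $0,96,192,264,360$, which are at least 72 apart. Hence the bins $\nu_0+q+456j+360\ell$ are all distinct. It follows that $Y=S+G$, where $S$ is the signal and $G$ has independent standard complex Gaussian entries. Suppose also that $\epsilon=0$, that $b$ occupies only the $Q$ bins, with coefficients $b_q$, and that $v$ occupies only the $D$ sidebands, with coefficients $v_j$. Then
\begin{equation}\label{eq:rankone}
S_{(p,q),j}=(U^\dagger c)_p\,b_q\,v_j ,
\end{equation}
so $S$ has rank one and $\op{S}^2=\Lambda$. Two lemmas control the departure from this case.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $b_0$ and $v_0$ be the truncations of $b$ and $v$ to the bins and sidebands of a window. Then $\op{S}^2\ge(1-\delta^2)\Lambda$, where}
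\begin{equation}\label{eq:delta}
\delta=\sqrt5\,\|b-b_0\|+\|v-v_0\|+\|A\epsilon\|/\|A\| .
\end{equation}

\noindent\textit{Proof.} Put $s_0=Ab_0v_0$, so that
\[
s-s_0=A(b-b_0)v+Ab_0(v-v_0)+Abv(\ee^{i\epsilon}-1).
\]
In the first term, $|A(t)|\le\sqrt5\|A\|$ by the Cauchy--Schwarz inequality. The second has norm $\|A\|\,\|b_0\|\,\|v-v_0\|$ because its bins are distinct, and $\|b_0\|\le1$. The third has norm at most $\|A\epsilon\|$. Thus $\|s-s_0\|\le\delta\|s\|$, and the projection of $s$ on $s_0$ has power at least $(1-\delta^2)\Lambda$. By Eq.~\eqref{eq:rankone}, this projection is the inner product of $S$ with a rank-one matrix of unit norm, whose modulus is at most $\op{S}$. $\square$

\medskip
To place trial orbits we use the standard model of first order in $e$~\cite{LeaciPrix}. The orbital phase modulation at frequency $f$ is ${\rm Im}(Z_1\ee^{i\Omega t}+Z_2\ee^{2i\Omega t})$, with $\Omega=2\pi/P$, $Z_1=2\pi fa_{\rm p}\ee^{-i\Omega t_{\rm asc}}$ and $|Z_2|=e|Z_1|/2$. Here $a_{\rm p}$ is the projected semi-major axis and $t_{\rm asc}$ is the time of ascending node. The argument of periapsis fixes the phase of $Z_2$. Let $\Delta Z_1$ and $\Delta Z_2$ be the differences between the true and trial values.

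\medskip\noindent\textbf{Lemma 2.} \textit{If $|\Delta Z_1|+2|\Delta Z_2|\le w$, then for every $y>0$ the power of $v$ in harmonics $|j|>N$ is at most $2\exp[w\sinh y-(N+1)y]$.}

\medskip\noindent\textit{Proof.} When $\Omega t$ is shifted by $\pm iy/2$, the imaginary part of the phase of $v$ has modulus at most $|\Delta Z_1|\sinh(y/2)+|\Delta Z_2|\sinh y\le(w/2)\sinh y$. Parseval's identity gives $\sum_j|v_j|^2\ee^{\pm jy}\le\ee^{w\sinh y}$, which bounds each tail. $\square$

\section{Results}

\subsection{Detection threshold}

Let $Y=S+G$ be of size $m\times n$, with $m\le n$.

\medskip\noindent\textbf{Theorem 1.} \textit{(a) Let $S=0$, $\lambda\ge\sqrt{mn}$ and $\tau(\lambda)=(\lambda+m)(\lambda+n)/\lambda$. Then $\Pr[\cT>\tau(\lambda)]\le m\,\ee^{-J(\lambda)}$, where}
\begin{equation}\label{eq:J}
J(\lambda)=\lambda-\frac{mn}{\lambda}+n\ln\frac{1+m/\lambda}{1+\lambda/n}+m\ln\frac{1+n/\lambda}{1+\lambda/m}.
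\end{equation}
\textit{(b) For an integer $1\le k\le m-2$ put $m'=m-k-1$ and $n'=n-k-1$. Let $\op{S}^2\ge\Lambda_*>\sqrt{m'n'}$ and $r=\sqrt{m'n'}/\Lambda_*$. Then for every $u>0$}
\begin{equation}\label{eq:g}
\Pr\left[\sqrt{\cT}\le\sqrt{g(\Lambda_*)}-u\right]\le\ee^{-u^2},\qquad g(\Lambda_*)=m'+n'+\Lambda_*(1+r^2-r^{2k}).
\end{equation}

The function $J$ is the known large-deviation rate of the largest Wishart eigenvalue~\cite{Forrester}. We need it as an inequality at finite size.

\medskip\noindent\textit{Proof of (a).} Put $d=n-m$ and $y_\pm=(\sqrt n\pm\sqrt m)^2$. The mean eigenvalue density of $GG^\dagger$ is $\sum_{i=0}^{m-1}p_i(y)$, where $p_i=y^d\ee^{-y}\mathcal L_i(y)^2$ and the $\mathcal L_i$ are the orthonormal Laguerre polynomials for this weight~\cite{ForresterBook}. Each $p_i$ has unit integral. By Laguerre's equation, $\varphi=y^{(d+1)/2}\ee^{-y/2}\mathcal L_i$ satisfies $\varphi''=V\varphi$, where for $y\ge y_+$
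\[
V=\frac{y^2-2(2i+d+1)y+d^2-1}{4y^2}\ \ge\ W=\frac14\Big(1-\frac{y_+}{y}\Big)\Big(1-\frac{y_-}{y}\Big).
\]
The inequality uses $2i+d+1\le m+n-1$. On this range $W$ is nonnegative and increasing. The product $\varphi\varphi'$ is nondecreasing and vanishes at infinity, so $\varphi\varphi'\le0$. Therefore
\[
\varphi'(y)^2=-\int_y^\infty2V\varphi\varphi'\,dy'\ge W(y)\,\varphi(y)^2 ,
\]
and $p_i=\varphi^2/y$ obeys $p_i'\le-2\sqrt W\,p_i$. Since $W$ increases, $p_i(y+\tau-y_+)\le\ee^{-J}p_i(y)$ for all $y\ge y_+$, with $J=\int_{y_+}^{\tau}2\sqrt W\,dy$. Integrating over $y$ and summing over $i$ bounds the expected number of eigenvalues above $\tau$ by $m\,\ee^{-J}$. The substitution $y=\tau(z)$ gives
\begin{equation}\label{eq:Jint}
J=\int_{\sqrt{mn}}^{\lambda}\frac{(z^2-mn)^2\,dz}{z^2(z+m)(z+n)} ,
\end{equation}
and partial fractions give Eq.~\eqref{eq:J}. $\square$

\medskip\noindent\textit{Proof of (b).} The operator norm is a 1-Lipschitz function of real Gaussians of variance $1/2$. By Gaussian concentration it falls $u$ below its mean with probability at most $\ee^{-u^2}$. It remains to show that $\E\op{Y}\ge\sqrt g$.

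This mean is convex in $S$ and invariant under unitary maps on either side. We may therefore take $S$ diagonal. By averaging over the signs of its entries, we may then replace it with the matrix whose only nonzero entry is $S_{11}=\sqrt{\Lambda_*}$, without increasing the mean.

Now reduce $Y$ to a lower bidiagonal matrix $B$~\cite{BV}. Rotate the first row onto the first axis, then the rest of the first column, then the rest of the second row, and so on. Each rotation is independent of the entries still to be reduced, so these remain standard Gaussians. The entries of $B$ are norms of Gaussian vectors, with
\[
\E B_{11}^2=\Lambda_*+n,\qquad \E B_{ii}^2=n-i+1\quad(i\ge2),\qquad \E B_{i+1,i}^2=m-i .
\]
Each has variance at most $1/2$ by the Gaussian Poincar\'e inequality. For $i\le k$ their means are thus at least $\sqrt{\Lambda_*+n'}$, $\sqrt{n'}$ and $\sqrt{m'}$, respectively. Let $B_0$ be the $(k+1)\times k$ bidiagonal matrix with these entries. Jensen's inequality and the monotonicity of the norm on nonnegative matrices give $\E\op{Y}\ge\op{B_0}$.

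The tridiagonal matrix $B_0^{\sf T}B_0$ has diagonal entries $m'+n'$, with $\Lambda_*$ added to the first, and off-diagonal entries $r\Lambda_*$. Its Rayleigh quotient at $(1,r,\dots,r^{k-1})$ is
\[
m'+n'+\Lambda_*\left[1+r^2-\frac{1-r^2}{1-r^{2k}}\,r^{2k}\right]\ge g(\Lambda_*).\qquad\square
\]

The next theorem limits all quadratic statistics. It allows indefinite forms, such as cross-correlations, and forms that use data outside the window.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $H\ne0$ be Hermitian, and let the test $x^\dagger Hx>c$ have false-alarm probability at most $\ee^{-L}$, with $L>1$. Among any $M$ orthonormal waveforms there is one that this test detects with probability at most $1-1/\ee<0.64$ whenever its power satisfies}
\begin{equation}\label{eq:quad}
\Lambda\le\Lambda_{\rm quad}=\sqrt{2(L-1-\ln L)\,M}.
\end{equation}

\noindent\textit{Proof.} Let $h_i$ be the eigenvalues of $H$, and let $\sigma^2$ be the sum of squares of the positive ones. In noise, $X=x^\dagger Hx-{\rm tr}H=\sum_ih_i(E_i-1)$, with independent unit exponentials $E_i$. Its density is log-concave, so $-\ln\Pr(X>z)$ is convex in $z$. Let this function equal $L$ at $z_0$, with slope $\kappa>0$. Then $z_0\le c-{\rm tr}H$.

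The tangent at $z_0$ shows that $X$ is stochastically smaller than $z_0+(E-L)/\kappa$, where $E$ is a unit exponential. For $\theta=(1-1/L)\kappa$ this gives
\[
\ln\E\,\ee^{\theta X}\le\theta z_0-(L-1-\ln L).
\]
On the other hand, $\ln\E\,\ee^{\theta X}=\sum_i[-\theta h_i-\ln(1-\theta h_i)]\ge\theta^2\sigma^2/2$, because every term is nonnegative and those with $h_i>0$ exceed $\theta^2h_i^2/2$. Hence
\[
z_0\ge\frac{\theta\sigma^2}{2}+\frac{L-1-\ln L}{\theta}\ge\sigma\sqrt{2(L-1-\ln L)} .
\]

The trace of $H$ on an $M$-dimensional subspace is at most $\sigma\sqrt M$. One of the waveforms, $\psi$, therefore has $\psi^\dagger H\psi\le\sigma/\sqrt M$. With the signal $\sqrt\Lambda\,\psi$, the mean of $X$ is at most $\Lambda\sigma/\sqrt M\le z_0$.

In this case $x^\dagger Hx$ is a linear combination of independent variables with densities $\ee^{-z-\mu}I_0(2\sqrt{\mu z})$. These are log-concave, since $I_0(2\sqrt z)=\prod_l(1+4z/j_{0,l}^2)$, where the $j_{0,l}$ are the positive zeros of the Bessel function of order zero. So $X$ again has a log-concave density, and by Gr\"unbaum's inequality it exceeds its mean with probability at most $1-1/\ee$~\cite{LV}. $\square$

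\medskip
A window contains $M=2QD$ orthonormal physical signals: those that follow the trial orbit at a constant frequency, one for each bin and polarization. We can now compare the thresholds. The second part of the following proof is the standard second-moment argument for spiked matrices.

\medskip\noindent\textbf{Theorem 3.} \textit{Fix $0<\eta<1$, and let $m,L\to\infty$ with $L/m\to0$ and $n\ge m$. At false-alarm probability $\ee^{-L}$, the statistic $\cT$ detects every signal with $\op{S}^2\ge(1+\eta)\sqrt{mn}$ with probability tending to one. For any test at this false-alarm probability, the worst-case detection probability over rank-one signals of power $(1-\eta)\sqrt{mn}$ tends to zero.}

\medskip\noindent\textit{Proof.} Take $\lambda=(1+\eta/2)\sqrt{mn}$. With $z=\xi\sqrt{mn}$ we have $(z+m)(z+n)\le(1+\xi)^2n\sqrt{mn}$. Equation~\eqref{eq:Jint} then gives $J\ge m\int_1^{1+\eta/2}(1-1/\xi)^2d\xi$, which eventually exceeds $L+\ln m$. For $\Lambda_*=(1+\eta)\sqrt{mn}$ and $k=\lceil\sqrt m\rceil$, the difference $g(\Lambda_*)-\tau(\lambda)$ is asymptotic to a positive multiple of $\sqrt{mn}$, while both terms are $O(n)$. Thus $\sqrt g-\sqrt\tau\to\infty$, and Theorem~1 gives the first claim.

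For the second, let $S=\sqrt\Lambda\,\beta\gamma^{\sf T}$ with independent, uniformly distributed unit vectors $\beta$ and $\gamma$, and let $\mathcal B$ be the likelihood ratio of this mixture to noise. Primes denote independent copies. We have $\E|\beta^\dagger\beta'|^{2l}=l!/(m)_l$, where $(m)_l=m(m+1)\cdots(m+l-1)$, and similarly for $\gamma$. So in noise
\[
\E\,\mathcal B^2=\E\,\ee^{2{\rm Re}\,{\rm tr}\,S^\dagger S'}=\sum_{l\ge0}\frac{\Lambda^{2l}}{(m)_l(n)_l}\le\Big(1-\frac{\Lambda^2}{mn}\Big)^{-1}.
\]
By the Cauchy--Schwarz inequality, the average detection probability is at most $(\ee^{-L}\,\E\,\mathcal B^2)^{1/2}$, which tends to zero. $\square$

\medskip
The number of trials in a search sets $L$. To leading order it does not affect the threshold of $\cT$, whereas it multiplies every quadratic threshold by $\sqrt{2L}$. The gain in strain is $(2L)^{1/4}$. One may also scan a finite grid of polarizations, in which case the theorems apply with $m=Q$ in place of $2Q$.

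\subsection{Application to Scorpius X-1}

We cover the region
\[
1.44\le a_{\rm p}\le3.25\ {\rm ls},\quad |t_{\rm asc}|\le165\ {\rm s},\quad |P-68023.919\ {\rm s}|\le0.051\ {\rm s},\quad e\le0.0132,
\]
with any argument of periapsis. The ranges of $t_{\rm asc}$ and $P$ are the $3\sigma$ ranges at the epoch of O3~\cite{Killestein,Whelan23}. We admit every spin history for which $b$ has at least 99.2\% of its power in 61 consecutive bins, or $1.97\,\mu$Hz. This includes every constant frequency, for which the power outside the nearest 61 bins is at most $2/(30\pi^2)<0.007$.

We take $Q=72$ and start windows at $\nu_0=12i+456\cdot72\,l$, with integers $0\le i<38$ and $l$. There is one window per 864 bins. For every admitted signal, some window contains the 61 bins and all their sidebands $|j|\le N=(D-72)/2$. In that window the three terms of Eq.~\eqref{eq:delta} are bounded as follows.

\textit{Spin.} The first term is at most $\sqrt{5\times0.008}=0.2$.

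\textit{Shape of the orbit.} Lemma~2 bounds the second term by 0.06 for $D=512$ and $w=200$ (take $y=0.45$), and for $D=3072$ and $w=1450$ (take $y=0.26$). Since $Z_{1,2}\propto f$, it suffices to reach these values of $w$ at the highest frequency.
\begin{itemize}
\item At 230 Hz, $|Z_1|$ spans an interval of length 2616, the uncertainty in $t_{\rm asc}$ adds at most 72 in quadrature to $|\Delta Z_1|$, and $2|Z_2|\le62$. One circular trial orbit gives $w\le1372$. Twelve, equally spaced in $a_{\rm p}$, give $w\le193$.
\item At 1000 Hz the three numbers are 11373, 312 and 270. Five circular orbits give $w\le1450$. To reach $w=200$ we use a square grid of $81\times5$ values of $Z_1$, with spacing $100\sqrt2$, and one of $4\times4$ values of $Z_2$, with spacing $50\sqrt2$.
\end{itemize}

\textit{Period.} An error $\Delta P$ gives $|\epsilon(t)|\le\epsilon_0|2(t-t_{\rm asc})/T|$, with $\epsilon_0=456\pi(1+e)|Z_1|\,|\Delta P|/P$. The function $(2t/T)^2$ has mean $1/3$ and Fourier coefficients of modulus $2/(\pi\nu)^2$. Equation~\eqref{eq:five} then gives $\|A\epsilon\|\le0.58\,\epsilon_0\|A\|$. With 17 equally spaced periods up to 230 Hz, or 74 up to 1000 Hz, we have $\epsilon_0\le0.301$, so the third term is below 0.18.

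Hence $\delta\le0.44$, and every admitted signal has $\op{S}^2\ge0.8\Lambda$ in some window. We set $L=35$. The largest of these searches has about $1.7\times10^{13}$ windows, so its total false-alarm probability is below 1.1\%.

Table~\ref{tab} follows by substitution in Theorems~1 and~2, with $m=144$, $n=D$ and $k=3$. In both columns $J>35+\ln144=39.97$ and $\sqrt g-\sqrt\tau>\sqrt{\ln20}$. Detection is therefore guaranteed with probability 95\% at a retained power $\Lambda_*$. Every quadratic statistic still detects some signal of the window with probability below 64\% at $\Lambda_{\rm quad}$.

\begin{table}[ht]
\caption{Thresholds and numbers of passes for $Q=72$ and $L=35$. The threshold $\tau$ is rounded up.}
\label{tab}
\begin{center}
\begin{tabular}{lrr}
\hline
 & $D=512$ & $D=3072$\\
\hline
$\lambda$ & 592 & 1296\\
$J(\lambda)$ & 40.34 & 40.45\\
Threshold $\tau$ & 1373 & 4854\\
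Sufficient power $\Lambda_*$ & 765 & 1635\\
$g(\Lambda_*)$ & 1504.6 & 5098.9\\
Quadratic bound $\Lambda_{\rm quad}$ & 2118 & 5189\\
\textbf{Strain gain} $(\Lambda_{\rm quad}/\Lambda_*)^{1/2}$ & \textbf{1.66} & \textbf{1.78}\\
Passes, 10--230 Hz & 204 & 17\\
Passes, 10--1000 Hz & 479\,520 & 370\\
\hline
\end{tabular}
\end{center}
\end{table}

The comparison is made at equal window and equal retained power. If the quadratic statistic is told the polarization, the gains become about 1.4 and 1.5. If it may ignore the margins of the window, they fall by up to 10\%. Against the plain power sum at 95\% detection, which needs $\Lambda\approx9.6\sqrt{2QD}$ in the Gaussian approximation, the gains are about 1.8 and 2.0.

Upper limits follow from the same bound. Let $\cT_{\max}$ be the largest value observed in the windows covering a frequency band, and set
\begin{equation}
\Lambda^{95\%}=1.25\,\inf\left\{\Lambda_*>\sqrt{m'n'}:\ \sqrt{g(\Lambda_*)}\ge\sqrt{\cT_{\max}}+\sqrt{\ln20}\right\}.
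\end{equation}
The function $g$ is increasing. An admitted signal can therefore have $\Lambda>\Lambda^{95\%}$ only if its own window has $\sqrt{\cT}\le\sqrt{g(0.8\Lambda)}-\sqrt{\ln20}$. By Eq.~\eqref{eq:g} this has probability at most 5\%, for every orbit in the region and every admitted spin history.

For a source of average response, $\rho^2=(4/25)h_0^2T_{\rm data}/S_h$, where $S_h$ is the noise spectral density and $T_{\rm data}$ is summed over detectors~\cite{Wette}. Including the factor 0.8, the two columns guarantee detection at $h_0\approx110\sqrt{S_h/T_{\rm data}}$ and $160\sqrt{S_h/T_{\rm data}}$. For two uninterrupted detectors with $\sqrt{S_h}=4\times10^{-24}\,{\rm Hz}^{-1/2}$, these are $5.6\times10^{-26}$ and $8.1\times10^{-26}$. They are projections, and limits marginalized over orientation would be higher.

\subsection{Cost and limitations}

The matrices $YY^\dagger$ are running sums over sidebands of products of bins at most 71 apart. These take about 2300 real operations per bin. One attempted Cholesky factorization of $\tau I-YY^\dagger$ decides whether a window reaches the threshold, and adds about 4600 operations per bin. A pass thus costs about 30 times as much as the two Fourier transforms alone, and relatively less once resampling is counted.

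A power sum can match $\Lambda_*=1635$ by narrowing its window to $D\approx200$. Allowing it $w=100$ and a single trial period, our grid rule requires $161\times9\times8\times8\approx9.3\times10^4$ passes at 1000 Hz. This is 250 times our 370 passes, or about eight times our operation count. At 230 Hz the two costs are similar. These are estimates for unoptimized grids.

The gain that we have proved is at equal tolerance. We have not proved a gain at equal cost over hierarchical searches, frequency-tracking searches, or implementations that share partial sums between templates. Our projections also do not supersede the measured limits for circular orbits below 200 Hz~\cite{O4a}. Finally, real data have gaps. Filling them with independent Gaussian noise preserves the false-alarm bound but lowers $\op{S}$, and that loss must be evaluated before a limit is quoted.

\end{document}
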